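\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\QM}{\mathcal{QM}^{++}}
\newcommand{\Qq}{\mathfrak Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Dil}{\operatorname{Dil}}

\title[Uniqueness and rigidity of the moduli space]{Uniqueness and isometric rigidity of the moduli space of quasimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cantrell, Carrasco, Corso and Rodr\'iguez-Hertz attach to each mixing subshift of finite type a moduli space of quasimorphisms with a Thurston-type metric, and show that it is contractible, unbounded, separable and incomplete. We classify these spaces. They are all isometric to one another, through bijections of periodic orbits. The common space is homeomorphic to the linear span of the Hilbert cube, and its completion contains every separable metric space. We then prove a Royden-type theorem: every isometry comes from a weighted bijection of periodic orbits and preserves growth rates. The metric therefore determines the pressure geometry.

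As an application, the spaces of metric structures on free groups of different ranks are isometric.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A basic question about a moduli space is how much its metric remembers. For Teichm\"uller space and Outer space the answer is almost everything: apart from a few small cases, their isometry groups are the extended mapping class group \cite{Roy} and the outer automorphism group \cite{FM}. This paper answers the question for the symbolic moduli space of Cantrell, Carrasco, Corso and Rodr\'iguez-Hertz \cite{CCCR}. Its metric retains nothing that distinguishes one subshift from another, and yet it determines the periodic orbits and the pressure.

\subsection{The symbolic moduli space}
Let $\Sigma_A$ be a subshift of finite type. We always assume that it is irreducible and infinite. A real function $\psi$ on its admissible words is a \emph{quasimorphism} if its defect
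\[
D_\psi=\sup|\psi(uv)-\psi(u)-\psi(v)|
\]
is finite. Its homogenization $\lim_n\psi(w^n)/n$ is a function on periodic orbits, determined by its values on the prime ones. Let $V(A)$ be the vector space of all homogenizations, and $V^{++}(A)$ the cone of those $f$ with $\inf_\gamma f(\gamma)/|\gamma|>0$.

A quasimorphism is determined by its homogenization up to a bounded error. So the moduli space of \cite{CCCR}, formed by the linearly growing quasimorphisms up to scaling and bounded error, is $\QM(A)=V^{++}(A)/\R_{>0}$. Its metric is
\[
\Qq([f],[g])=\log\bigl(\Dil(f,g)\Dil(g,f)\bigr),\qquad \Dil(f,g)=\sup_\gamma\frac{f(\gamma)}{g(\gamma)} .
\]
The main theorem of \cite{CCCR} says that, for mixing $\Sigma_A$, this metric space is contractible, unbounded, separable and incomplete. That paper also builds distinguished geodesics from pressure functions. Our results, stated precisely in \S\ref{sec:statements}, can be summarised as follows.

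\begin{theorem*}
Up to isometry, $(\QM(A),\Qq)$ does not depend on $\Sigma_A$. It is homeomorphic to the linear span of the Hilbert cube, and its completion is universal for separable metric spaces. Each of its isometries is induced by a weighted permutation of the prime periodic orbits, and sends pressure geodesics to pressure geodesics.
\end{theorem*}

\subsection{An application: metric structures on free groups}
For a hyperbolic group $\Gamma$, let $\mathscr D_\Gamma$ be the set of rough similarity classes of left-invariant hyperbolic metrics quasi-isometric to a word metric. It carries the metric $\Delta$ defined as $\Qq$ is, with stable translation lengths in place of homogenizations \cite{Rey,CR}. For the free group $F_n$ it contains Outer space, whose dimension determines $n$. The ambient space does not see the rank.

\begin{theorem}\label{thm:free}
For all $m,n\ge2$ there is an isometry from $(\mathscr D_{F_m},\Delta)$ onto $(\mathscr D_{F_n},\Delta)$ that preserves Manhattan curves.
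\end{theorem}

\section{Statements of results}\label{sec:statements}

For $f\in V^{++}(A)$, the growth rate $h(f)$ is the abscissa of convergence of $\sum_\gamma e^{-sf(\gamma)}$. The pressure of a quasimorphism is $P(\psi)=\lim\frac1n\log\sum_{|w|=n}e^{\psi(w)}$, and depends only on its homogenization. For $g\in V(A)$ and $f\in V^{++}(A)$, the pressure function $P(g,f)(t)$ is the solution $s$ of $P(tg-sf)=0$. The pressure geodesics of \cite{CCCR} are the curves $t\mapsto[P(g,f)(t)f-tg]$, for non-proportional $f,g\in V^{++}(A)$.

\subsection{The space of quasimorphisms}

\begin{theorem}[Uniqueness]\label{thm:unique}
For any $\Sigma_A$ and $\Sigma_B$ there is a bijection $\pi$ from the prime periodic orbits of $\Sigma_A$ to those of $\Sigma_B$ such that $f\mapsto f\circ\pi$ maps $V(B)$ onto $V(A)$ and $V^{++}(B)$ onto $V^{++}(A)$. This map preserves dilations, growth rates and pressure functions. In particular $\QM(A)$ and $\QM(B)$ are isometric.
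\end{theorem}

We may thus write $\QM$ for the common space.

\begin{theorem}\label{thm:shape}
\begin{enumerate}
\item $\QM$ is homeomorphic to the linear span in $\ell^2$ of the Hilbert cube $\prod_n[-2^{-n},2^{-n}]$. Its completion is homeomorphic to $\ell^2$.
\item Every separable metric space embeds isometrically in the completion. Every $(\R^n,\|\cdot\|_\infty)$, hence every finite metric space, embeds isometrically in $\QM$ itself.
\end{enumerate}
\end{theorem}

The four properties proved in \cite{CCCR} follow. Moreover, $\QM$ is a $\sigma$-compact absolute retract, no metric inducing its topology is complete, and its asymptotic dimension is infinite.

\subsection{Rigidity of isometries}

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $\Phi\colon\QM(B)\to\QM(A)$ be a surjective isometry. Then $\Phi[f]=[Tf]$ for a linear isomorphism $T\colon V(B)\to V(A)$ with the following properties.
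\begin{enumerate}
\item There are a bijection $\pi$ of prime periodic orbits and numbers $c_\gamma>0$ such that $Tf(\gamma)=c_\gamma f(\pi\gamma)$ for all $f$ and $\gamma$.
\item $h(Tf)=h(f)$ and $P(Tg,Tf)=P(g,f)$ for all $f\in V^{++}(B)$ and $g\in V(B)$.
\end{enumerate}
Consequently $\Phi$ maps pressure geodesics to pressure geodesics, and preserves the asymmetric metric $\log\Dil(h(f)f,h(g)g)$.
\end{theorem}

\begin{remark}
1) The weights cannot be omitted (Example \ref{ex:weights}), so (2) is not a formal consequence of (1).\\
2) The isometry group has the cardinality of the continuum and contains every finite group (Example \ref{ex:wobble}). We do not determine a set of generators for it.
\end{remark}

\subsection{Other works}
The model for $\QM$ is the space $\mathscr D_\Gamma$ studied by Reyes \cite{Rey} and by Cantrell and Reyes \cite{CR}. Completions of such spaces are related to continuous potentials in \cite{CMR} and, through a theorem of Cuneo \cite{Cun}, in \cite{CCCR}. That the \emph{completions} are mutually isometric can be deduced from the uniqueness of the Poulsen simplex \cite{LOS}. That argument gives no control on quasimorphisms, periodic orbits or pressure. Flow equivalence cannot account for Theorem \ref{thm:unique} either, since it has infinitely many classes \cite{Fra}.

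Hartnick and Schweitzer \cite{HS} constructed symmetries of the quasimorphisms of a fixed free group by exchanging non-overlapping words and by permuting exponents with bounded displacement. We borrow both ideas, and use a shift of the exponents to absorb a new edge.

The metric $\Qq$ is an instance of Hilbert's projective metric. Its isometries on other cones are studied in \cite{Wal,LRW,KR}, and the link between non-linear isometries and Jordan algebras in \cite{RT}. The linearity of $T$ belongs to this circle of results, and our direct proof follows the horofunction method of Walsh \cite{Wal}. The new content of Theorem \ref{thm:rigid} lies in (1) and (2). The proof of (1) is motivated by the locking of periodic measures in ergodic optimization \cite{YH,Bou}. The proof of (2) is in the spirit of coarse differentiation \cite{EFW}.

\section{Preliminaries}

\subsection{Graphs and pressure}
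A \emph{graph} will be a finite, strongly connected directed multigraph that is not a cycle. Its words are its edge paths, and its periodic orbits are its closed paths up to rotation. Appending a symbol changes a quasimorphism by a bounded amount, so $\Sigma_A$ and its transition graph have the same spaces $V$ and $V^{++}$.

Every word can be closed up with boundedly many letters, and an orbit of length $n$ arises in this way from $O(n)$ words. Hence $h(f)$ can equally be computed by summing over words, as in \cite{CCCR}. It follows that $P(-f)<0$ exactly when $f\in V^{++}$ and $h(f)<1$. Thus
\begin{equation}\label{eq:pressure}
P(g,f)(t)=\inf\{s: sf-tg\in V^{++},\ h(sf-tg)<1\},
\end{equation}
and a linear isomorphism that preserves $V^{++}$ and $h$ preserves pressure functions.

\subsection{Quasimorphisms as affine functions}
For the rest of this section the subshift is $\{0,1\}^{\mathbb N}$. Then $V$ is the space of quasimorphisms on binary words with $f(w^n)=nf(w)$. We give the empty word the value $0$. The space $V$ is ordered pointwise, and is complete for the norm
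\[
\|f\|=D_f+\|f\|_\infty,\qquad \|f\|_\infty=\sup_w|f(w)|/|w| .
\]
If $\phi\in V$ is non-negative and $v_1,\dots,v_q$ are disjoint subwords of $w$, then
\begin{equation}\label{eq:mono}
\phi(w)\ge\sum_i\bigl(\phi(v_i)-2\|\phi\|\bigr).
\end{equation}

Let $M$ be the cone of finite invariant measures and $\M\subset M$ the compact set of probabilities. For $\mu\in\M$ and $f\in V$, almost additivity gives a number $\mu(f)$ with
\begin{equation}\label{eq:avg}
\Bigl|\mu(f)-\frac1n\sum_{|w|=n}\mu[w]f(w)\Bigr|\le\frac{D_f}n\qquad(n\ge1).
\end{equation}
We extend this pairing to $M$ by homogeneity. The periodic measure $\delta_w$ of mass $|w|$ satisfies $\delta_w(f)=f(w)$, and periodic probabilities are dense in $\M$ \cite{Sig}. So $(V,\|\cdot\|_\infty)$ is a subspace of the Banach space $E$ of continuous affine functions on $\M$. Word length becomes the constant $1$, and $V^{++}$ consists of the strictly positive elements of $V$. Moreover
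\begin{equation}\label{eq:hilbert}
\Qq([f],[g])=\max_{\mu,\nu\in\M}\bigl(R_{\mu\nu}(f)-R_{\mu\nu}(g)\bigr),\qquad R_{\mu\nu}(f)=\log\frac{\mu(f)}{\nu(f)} .
\end{equation}

If $|F|\le1$ depends on $n$ coordinates, then $\mu\mapsto\int F\,d\mu$ is an element of $V$ of norm at most $5n$. We write $\mathbf 1_v\in V$ for $\mu\mapsto\mu[v]$. The span of these functions contains $1$ and separates measures, so it is dense in $E$ by Hahn--Banach. A positive functional on $V$ is continuous for $\|\cdot\|_\infty$, and its values on the $\mathbf 1_v$ define an invariant measure. Hence the positive functionals are exactly the elements of $M$.

Finally, each $f\in V^{++}$ has a Gibbs state: an ergodic $\mu\in\M$ such that $\mu[w]e^{h(f)f(w)}$ is bounded away from $0$ and $\infty$ \cite{Bar,CRH}.

\subsection{Counting pieces}
A \emph{language} is a set $L$ of binary words that contains both letters and is closed under taking subwords. Let $n_L(w)$ be the least number of elements of $L$ with concatenation $w$. Since $n_L(u)+n_L(v)-1\le n_L(uv)\le n_L(u)+n_L(v)$, its homogenization $N_L\in V$ satisfies
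\[
N_L\ge0,\qquad n_L-1\le N_L\le n_L,\qquad \|N_L\|\le3 .
\]
The first part of the next lemma is a form of the subordination principle of \cite{Bou}.

\begin{lemma}\label{lem:pieces}
Let $\mu\in M$.
\begin{enumerate}
\item If $\phi\ge0$, $\mu(\phi)=0$ and $\mu[v]>0$, then $\phi(v)\le2\|\phi\|$.
\item If $L$ is a finite language, there is a positive measure $\rho$ on $L$, of mass $\mu(N_L)$, such that $|\mu(f)-\int f\,d\rho|\le\|f\|\,\mu(N_L)$ for all $f\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Among $q$ occurrences of $v$ one can find $q/|v|$ disjoint ones. If $\phi(v)>2\|\phi\|$, then \eqref{eq:mono} gives $\mu(\phi)\ge(\phi(v)-2\|\phi\|)\mu[v]/|v|>0$.

(2) Cut each word $w$ of length $n$ into $n_L(w)$ elements of $L$ and give each piece the mass $\mu[w]/n$. Take a limit point of the resulting measures and use \eqref{eq:avg}.
\end{proof}

\section{The space of quasimorphisms}

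\subsection{Changing the subshift}
Call two graphs \emph{equivalent} if a bijection of their periodic orbits, commuting with powers, identifies their spaces $V$ and their cones $V^{++}$. Subdividing an edge gives an equivalent graph. A family of paths is \emph{separated} if distinct occurrences of its members in a path never overlap.

\begin{lemma}\label{lem:hotel}
Let $r_i=pz^iq$, $i\ge1$, be a separated family of paths from $s$ to $t$ in a graph $G$, where $z$ is closed and non-empty. Let $G'$ be obtained by adding a new edge $r_0$ from $s$ to $t$. Then $G$ and $G'$ are equivalent.
\end{lemma}
\begin{proof}
The family $(r_i)_{i\ge0}$ is separated in $G'$. Write a path of $G'$ as $g_0r_{i_1}g_1\cdots r_{i_k}g_k$, displaying all occurrences of the family, and let $\Theta$ raise every index by one. An occurrence in the image other than the displayed ones would, by separation, lie in some $g_j$, so there is none. The same holds when indices are lowered. Hence $\Theta$ is a bijection from paths of $G'$ to paths of $G$, and it changes lengths by a bounded factor. The same rule, applied to periodic bi-infinite paths, gives a bijection $\pi$ of periodic orbits that commutes with powers.

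At most one occurrence straddles the junction in $uv$. So $\Theta(uv)$ arises from $\Theta(u)\Theta(v)$ by changing at most one $r_i$ into $r_{i+1}$. This replaces a subpath of bounded length by another, and so alters any quasimorphism by a bounded amount. Thus $\psi\circ\Theta$ is a quasimorphism whenever $\psi$ is, and likewise for $\Theta^{-1}$.

Finally, rotate a closed path $w$ so that no occurrence in $\cdots www\cdots$ straddles its base point. Then $\Theta(w^n)=\Theta(w)^n$. So composing with $\Theta$ has the effect of composing homogenizations with $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We first add a loop at a vertex $s$ of a graph $G$. As $G$ is not a cycle, there are two distinct first return paths $a,b$ at $s$. Put
\begin{equation}\label{eq:loop}
r_i=aa(ba)^ibb .
\end{equation}
A path between visits to $s$ factors uniquely into first return paths, so overlaps can be checked in the alphabet $\{a,b\}$. There $aa$ occurs in $r_i$ only at the start and $bb$ only at the end, so the family is separated. Thus we may add a new loop $\ell_s$ at each vertex in turn.

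Now let $s\ne t$. Take in the original graph a path $p$ from $s$ to $t$ and a closed path $z$ at $t$, and put
\begin{equation}\label{eq:edge}
r_i=\ell_s\,pz^i\ell_t .
\end{equation}
This family is separated, since $\ell_s$ occurs only as first edge and $\ell_t$ only as last edge. So we may add any further edges we like.

It follows that any two graphs on the same vertex set are equivalent to a common enlargement. For each $n$, one graph on $n$ vertices is a subdivision of the graph with one vertex and two loops. Hence all graphs are equivalent. A bijection of orbits plainly preserves $\Dil$ and $h$, and \eqref{eq:pressure} takes care of pressure functions.
\end{proof}

From here until \S\ref{sec:apps} we work on the full $2$-shift.

\begin{example}\label{ex:wobble}
Take $a=0$ and $b=1$ in \eqref{eq:loop}, and let $\varsigma$ be a permutation of the positive integers with $\varsigma(i)-i$ bounded. By the proof of Lemma \ref{lem:hotel}, replacing each $r_i$ by $r_{\varsigma(i)}$ induces an isometry of $\QM$. It fixes the class of word length only if $\varsigma$ is trivial. So the isometry group contains the group of all such $\varsigma$, which has the cardinality of the continuum and contains every finite group. By separability the cardinality is no larger.
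\end{example}

\begin{example}\label{ex:weights}
Let $\vartheta$ be the substitution $a\mapsto00$, $b\mapsto1$, $c\mapsto01$. Every binary word, after deleting at most one final $0$, is the image of a unique ternary word. This decoding respects concatenation up to one replacement of bounded length. So $f\mapsto f\circ\vartheta$ induces an isometry between the moduli spaces of the $2$-shift and the $3$-shift. Its weights are $2$ at the fixed point $a$ and $1$ at the fixed point $b$.
\end{example}

\subsection{The completion and the topological type}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
(1) Fix $\mu_0\in\M$ and let $\Omega=\{f\in E:f>0,\ f(\mu_0)=1\}$, with the metric \eqref{eq:hilbert}. If $f,g\in\Omega$ are at distance $d$, then $e^{-d}g\le f\le e^dg$. Hence $\Omega$ is complete and carries the norm topology. As $V\cap\Omega$ is dense, $\Omega$ is the completion of $\QM$.

Put $E_0=\{g\in E:g(\mu_0)=0\}$ and $V_0=V\cap E_0$. The map $g\mapsto1+g/(1-\min g)$ is a homeomorphism from $E_0$ onto $\Omega$, with inverse $f\mapsto(f-1)/\min f$. It carries $V_0$ onto $V\cap\Omega$. By Kadec's theorem \cite{BP}, the separable infinite-dimensional Banach space $E_0$ is homeomorphic to $\ell^2$.

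The ball $\{\|f\|\le1\}$ of $V$ is compact for pointwise convergence on words. By \eqref{eq:avg}, pointwise convergence in this ball implies convergence in $E$. So $(V_0,\|\cdot\|_\infty)$ is $\sigma$-compact and contains an infinite-dimensional compact convex set. Being normed, it is an absolute retract \cite{BP}. Curtis, Dobrowolski and Mogilski \cite{CDM} proved that a metric linear space with these three properties is homeomorphic to the span of the Hilbert cube.

(2) Let $Y$ be the set of binary sequences $x$ for which some $\alpha(x)\in[0,1]$ satisfies $|x_i+\dots+x_{i+n-1}-n\alpha(x)|\le1$ for all $i,n$. The set $Y$ is closed, and $\alpha$ is continuous and invariant. It is onto, as the sequences $x_i=\lfloor(i+1)t\rfloor-\lfloor it\rfloor$ show. So each fibre carries an invariant probability. Extend $\alpha$ to a continuous map from the full shift to $[0,1]$, and for $u\in C[0,1]$ put $F_u(\mu)=\int e^{u\circ\alpha}d\mu$. Then $\max F_u/F_v=e^{\max(u-v)}$, so
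\[
\Qq([F_u],[F_v])=\max(u-v)-\min(u-v).
\]
On functions with $u(1-t)=-u(t)$ this is $2\|u-v\|_\infty$. These functions contain an isometric copy of $C[0,1]$, placed on $[0,\frac13]$ and interpolated affinely on $[\frac13,\frac23]$. By the Banach--Mazur theorem, $C[0,1]$ contains every separable metric space.

For $u\in\R^n$, give the letters of the full $2n$-shift the lengths $e^{\pm u_i/2}$. This embeds $(\R^n,\|\cdot\|_\infty)$ isometrically in its moduli space, and Theorem \ref{thm:unique} applies.
\end{proof}

\section{Rigidity of isometries}

\subsection{Linearity}
An \emph{automorphism} of $V$ will be a linear bijection $T$ such that $T$ and $T^{-1}$ are positive. Both are continuous for $\|\cdot\|_\infty$, hence bounded for $\|\cdot\|$ by the closed graph theorem.

\begin{proposition}\label{prop:linear}
Every surjective isometry $\Phi$ of $\QM$ is induced by an automorphism of $V$.
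\end{proposition}
\begin{proof}
Let $\mu_1\ne\mu_2$ be periodic probabilities and $R=R_{\mu_1\mu_2}$. Let $U^i_n$ be the union of the $n$-cylinders that meet the support of $\mu_i$. Define $x_n\in V^{++}$ by
\[
x_n(\mu)=\mu(U^2_n)+n^{-1}\bigl(1-\mu(U^1_n)\bigr)+n^{-2},
\]
and define $y_n$ by exchanging the two orbits.

Fix $z\in V^{++}$. For large $n$ we have $\min x_n=x_n(\mu_1)=n^{-2}$. Measures maximizing $z/x_n$ therefore satisfy $\mu(U_n^1)\to1$, and tend to $\mu_1$. Hence $\max z/x_n\sim z(\mu_1)/x_n(\mu_1)$. Next, if $\nu_n\to\nu$, then
\[
\limsup x_n(\nu_n)\le\nu(\operatorname{supp}\mu_2)\le z(\nu)/z(\mu_2).
\]
As $x_n(\mu_2)\to1$, we get $\max x_n/z\sim x_n(\mu_2)/z(\mu_2)$. Omitting brackets, and arguing in the same way for $y_n$,
\[
\Qq(z,x_n)=R(z)-R(x_n)+o(1),\qquad \Qq(y_n,z)=R(y_n)-R(z)+o(1).
\]
In particular $\Qq(y_n,z)+\Qq(z,x_n)\le\Qq(y_n,x_n)+o(1)$.

By \eqref{eq:hilbert} there is a function $S_n$ of the form $R_{\mu\nu}\circ\Phi^{-1}$ with $S_n(y_n)-S_n(x_n)=\Qq(y_n,x_n)$. It is $1$-Lipschitz, so $S_n(z)-S_n(x_n)=\Qq(z,x_n)+o(1)$ for every $z$. Thus $S_n(z)-S_n(z')\to R(z)-R(z')$. By compactness of $\M$, the function $R\circ\Phi$ differs by a constant from some $R_{\mu\nu}$.

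So for distinct prime orbits $\gamma,\gamma'$, the non-constant function $f\mapsto\Phi f(\gamma)/\Phi f(\gamma')$ is a quotient of two elements of $M$. Fix $\gamma_0$ and write $\Phi f(\gamma)/\Phi f(\gamma_0)=\mu_\gamma(f)/\nu_\gamma(f)$ for $\gamma\ne\gamma_0$. For any two such orbits, $\mu_\gamma\nu_{\gamma'}/(\nu_\gamma\mu_{\gamma'})$ is again a quotient of linear forms. By unique factorization, either $\mu_\gamma,\mu_{\gamma'}$ are proportional or $\nu_\gamma,\nu_{\gamma'}$ are. If any two members of a set of pairs agree in some coordinate, then all agree in the same coordinate. Hence there are $\lambda_\gamma\in M$ such that $\Phi$ is induced by one of the maps
\[
Tf(\gamma)=\lambda_\gamma(f),\qquad Tf(\gamma)=1/\lambda_\gamma(f),
\]
and this map sends $V^{++}$ onto itself.

In the second case $V^{++}$ would be closed under $(f,g)\mapsto fg/(f+g)$. Take $f=\mathbf 1_0+2\cdot\mathbf 1_1$ and $g=2\cdot\mathbf 1_0+\mathbf 1_1$. The result has the value $2n/3$ on $0^n$ and on $1^n$, and $3n/2$ on $0^n1^n$, so it is not a quasimorphism. Thus $T$ is linear. It is injective because $\Phi$ is, and $T(V^{++})=V^{++}$ makes it an automorphism.
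\end{proof}

\subsection{Recognising periodic orbits}
Call a non-zero $\mu\in M$ a \emph{corner} if there is $\phi\ge0$ in $V$ such that $\mu(\phi)=0$ and $|f|\le\|f\|\phi$ for every $f\in V$ with $\mu(f)=0$. The adjoint of an automorphism permutes the corners.

\begin{proposition}\label{prop:corner}
The corners are exactly the positive multiples of periodic measures.
\end{proposition}
\begin{proof}
Let $L$ consist of the letters and the subwords of powers of $\gamma$. If $f(\gamma)=0$, then $|f|\le(2|\gamma|+2)\|f\|$ on $L$. Cutting into pieces and homogenizing gives $|f|\le(2|\gamma|+3)\|f\|N_L$. As $N_L(\gamma)=0$, the measure $\delta_\gamma$ is a corner.

Conversely, let $\mu\in\M$ be a corner and $L=\{w:\mu[w]>0\}$. By Lemma \ref{lem:pieces}(1), there is an integer $B$ with
\begin{equation}\label{eq:disc}
\bigl|f(w)-|w|\mu(f)\bigr|\le B\|f\|\qquad(f\in V,\ w\in L).
\end{equation}
If $L$ contains all powers of a word $\gamma$, this forces $\mu=\delta_\gamma/|\gamma|$. Suppose it does not. Then the least period $p(m)$ occurring among the words of length $m$ in $L$ tends to infinity. We shall contradict \eqref{eq:disc}.

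\smallskip\noindent\emph{Step 1: good scales.}
Apply \eqref{eq:disc} to the function $N$ of the language generated by a word $v\in L$. With $B'=21B+7$ we obtain:
\begin{itemize}
\item[$(*)$] each $w\in L$ with $|w|\le6|v|$ splits into at most $B'$ letters and subwords of $v$.
\end{itemize}
Put $b=3B'$ and call $m$ \emph{good} if $p(m)\ge m/b$. If $m$ is not good, then $m^-=b\,p(m)<m$ is good. Indeed, take $v\in L$ of length $m$ and period $p=p(m)$. By $(*)$, any $w\in L$ of length $m^-$ shares a subword of length $3p$ with $v$. A word with periods $p,q$ and length at least $p+q$ has period $\gcd(p,q)$ \cite{FW}. So a period $q<p$ of $w$ would give $v$ a period less than $p$.

Fix a two-sided sequence $x$ all of whose subwords lie in $L$, and let $W=x_{[-3n,3n)}$. Say that $m\le n$ is \emph{$\kappa$-covered} if there are at most $\kappa$ words of $L$, of length at most $6m$, such that each subword of $W$ of length $3m$ occurs in one of them. The scale $n$ is $1$-covered. If $m$ is $\kappa$-covered, then each $m'\le m$ is $\lceil2m/m'\rceil\kappa$-covered.

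If in addition $m$ is not good, then $m^-$ is $2B'\kappa$-covered. To see this, use $(*)$ to cut each covering word into at most $B'$ pieces of period $p(m)$. A subword of length $3m^-$ either straddles a cut, or can be moved by periods until it starts within $m^-$ of the start of its piece. So two words of length at most $6m^-$ per piece suffice.

Consequently, given $\epsilon>0$ and a large $\kappa$-covered scale $m$, there is a good scale $m'\le\epsilon m$ that is $\kappa'$-covered. Here $\kappa'$ depends only on $\kappa$ and $\epsilon$, and $m'\to\infty$ as $m\to\infty$.

\smallskip\noindent\emph{Step 2: one scale.}
Fix an integer $J>100B+28$. Let $m\le n/2$ be good and $\kappa$-covered, and let $r=3\epsilon m$ satisfy $1\le r\le m/J$. Join two integers $a,c\in[-n,n]$ by an edge if
\[
|a-c|\le r,\quad\text{or}\quad x_{[a,a+3m)}=x_{[c,c+3m)},\quad\text{or}\quad x_{[a-3m,a)}=x_{[c-3m,c)} .
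\]
We claim that the ball of radius $J$ about $0$ has at most $n/(2J)$ points, if $\epsilon$ is small in terms of $\kappa$ and $J$.

Write $v(a)=x_{[a,a+m)}$. Occurrences of a word of length $m$ in $L$ are at least $m/b$ apart. So such a word is the first third of at most $e=6b\kappa$ distinct subwords of $W$ of length $3m$, and similarly for the other thirds. We find sets $S_i$ of at most $(1+2e^2)^i$ words such that each $a$ in the ball of radius $i\le J$ has $v(a+t)\in S_i$ for some $|t|\le ir$. Edges of the first kind only change $t$. Along an edge of the second kind $v(c+t+m)=v(a+t+m)$, and along one of the third kind $v(c+t-2m)=v(a+t-2m)$. In either case $v(a+t)$ leaves at most $e^2$ possibilities for $v(c+t)$. This constructs the $S_i$. The ball thus has at most $|S_J|(3nb/m+1)(2Jr+1)\le36|S_J|bJ\epsilon n$ points, which proves the claim.

\smallskip\noindent\emph{Step 3: many scales.}
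For large $n$, Step 1 lets us choose good scales $m_1>\dots>m_J$, with numbers $r_j$ for which the claim holds, such that $3m_{j+1}\le r_j$. Let $d_j$ be the path distance for the edges at scale $m_j$, and put
\[
u_j=\min\bigl(1,d_j(0,\cdot)/J\bigr),\qquad U=u_1+\dots+u_J .
\]
Then $U(0)=0$, and by the claim there are $a_-<0<a_+$ with $U(a_\pm)=J$.

Suppose $x_{[a,c)}=x_{[a',c')}$ inside $x_{[-n,n)}$, with length $\ell$. If $\ell\le r_j$ or $\ell\ge3m_j$, then $u_j(c)-u_j(a)$ and $u_j(c')-u_j(a')$ differ by at most $2/J$. This leaves out at most one $j$. So $U(c)-U(a)$ and $U(c')-U(a')$ differ by at most $4$.

For each subword $w$ of $x_{[-n,n)}$ choose an occurrence $[a,c)$ and set $\psi(w)=U(c)-U(a)$. On these words $\psi$ has defect at most $8$, and $|\psi|\le1$ on letters. For an arbitrary binary word $w$, let $\tilde\psi(w)$ be the minimum of $\sum(\psi(v_i)+8)$ over factorizations of $w$ into subwords $v_i$ of $x_{[-n,n)}$. Then $\tilde\psi$ has defect at most $16$, and equals $\psi+8$ where $\psi$ is defined. Its homogenization $f$ satisfies $\|f\|\le100$ and
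\[
f(x_{[a_-,0)})\le28-J,\qquad f(x_{[0,a_+)})\ge J-28 .
\]
By \eqref{eq:disc}, $\mu(f)$ is both negative and positive, a contradiction.
\end{proof}

\subsection{Recognising growth rates}

\begin{proposition}\label{prop:growth}
If $T$ is an automorphism of $V$, then $h(f)/h(Tf)$ is constant on $V^{++}$.
\end{proposition}

The idea is that, along a suitable stretch, $T$ matches a long random word with a multiple of another word. A counting argument bounds this multiple in terms of $h(f)/h(Tf)$. If the ratio takes two values, we can nest stretches whose multiples alternate. One cut through the nest then costs a definite amount at every level, whereas $T$ is bounded. The stretches come from the following lemma.

\begin{lemma}\label{lem:front}
Given $C,\lambda,\eta>0$ there is $\delta>0$ with the following property. Let $(G_s)_{0\le s\le1}$ be functions in $L^1[0,1]$ of variation at most $C$, with $G_0=0$. Suppose that for all $s<t$ we have $G_s\le G_t$ and
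\[
C^{-1}(t-s)\le\int(G_t-G_s)\le C(t-s),\qquad \lambda\,|\{G_t>G_s\}|\le\int(G_t-G_s).
\]
Then there are $m\ge\lambda$ and affine maps $a,b\colon[0,1]\to[0,1]$, with $a'\ge\delta$ and $|b'|\ge\delta$, such that
\[
\sup_s\bigl\|(G_{a(s)}-G_{a(0)})\circ b-m1_{[0,s]}\bigr\|_{L^1}<\eta .
\]
\end{lemma}
\begin{proof}
The families satisfying the hypotheses form a compact subset of $C([0,1],L^1)$, by the theorems of Helly and Arzel\`a--Ascoli. For fixed $a,b,m$ the conclusion is an open condition. So it is enough to treat a single family, with any $\delta>0$.

Let $n_j(\theta)$ count the dyadic intervals of generation $j$ across which $s\mapsto G_s(\theta)$ increases. This is non-decreasing in $j$, and $\lambda\int n_j\le\int G_1$. So for almost every $\theta$, the function $s\mapsto G_s(\theta)$ is a step function with $n(\theta)<\infty$ jumps, all in $(0,1)$, and $\lambda\int n\le\int G_1$. Since $\int G_1>0$, there is a jump of size at least $\lambda$ for a set of $\theta$ of positive measure.

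The function $G(s,\theta)=G_s(\theta)$ has bounded variation on the square. We use the slicing theorem \cite[Theorem 3.108]{AFP}: for almost every $\theta$, each jump of $G(\cdot,\theta)$ is an approximate jump point of $G$, with the same one-sided limits and with jump line transverse to the slice. Thus at some $(s_0,\theta_0)$ the blow-ups $G(s_0+\epsilon s,\theta_0+\epsilon\theta)$ converge in $L^1_{\rm loc}$ to a function that is constant on each side of a line through the origin. The two constants differ by some $m\ge\lambda$, and the line is not $\theta=0$.

The blow-ups are $C$-Lipschitz from $s$ to $L^1(d\theta)$. Hence the line is not $s=0$, and the convergence is locally uniform in $s$. Writing the line as $\theta=cs$, take $a(s)=s_0+\epsilon s$ and $b(\theta)=\theta_0+\epsilon c\theta$ with $\epsilon$ small.
\end{proof}

To treat $T$ and $T^{-1}$ alike, take two copies of the set of binary words, called \emph{sides}. On side $1$, $f(w)$ has its usual meaning. On side $2$ it means $(Tf)(w)$. Put $h_1(f)=h(f)$ and $h_2(f)=h(Tf)$, and replace $\|f\|$ by the equivalent norm $\max(\|f\|,\|Tf\|)$. On either side, $V$ is the space of all homogeneous quasimorphisms, with the same order. So $\mathbf 1_v$ and $N_L$ may be formed on one side and evaluated on the other. A word $w$, being a positive functional, is an invariant measure on the opposite side, of mass comparable to $|w|$. The letter $C$ denotes constants that depend only on $T$ and on the functions $f_1,f_2$ chosen below.

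A \emph{shadow} of a word $x$ is a word $y$ on the opposite side with $|y|\le|x|$ and $\mathbf 1_y(x)>0$. Shadows of each length up to $|x|$ exist, and subwords of shadows are shadows.

\begin{lemma}\label{lem:shadow}
If $y$ is a shadow of $x$, there is a positive measure $\rho_y$ on the subintervals of $x$, of mass at most $C$, such that $|f(y)-\int f\,d\rho_y|\le C\|f\|$ for all $f\in V$. In particular $f(y)\le C(f(x)+\|f\|)$ when $f\ge0$.
\end{lemma}
\begin{proof}
Let $L$ be the language generated by $x$, and $L'$ the one generated by its powers. As $N_{L'}(x)=0$, Lemma \ref{lem:pieces}(1), applied on the side of $y$, gives $N_{L'}(y)\le C$. On the side of $x$ we have $N_L(w)\le2N_{L'}(w)+|w|/|x|$ for all $w$. Evaluating this inequality at $y$ gives $N_L(y)\le C$. Now apply Lemma \ref{lem:pieces}(2), discarding any letter absent from $x$. The last assertion follows from \eqref{eq:mono}.
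\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
If the ratio is not constant, there are $f_1,f_2\in V^{++}$ such that
\[
\lambda_1=\frac{h_1(f_1)}{h_2(f_1)}\quad\text{and}\quad\lambda_2=\frac{h_2(f_2)}{h_1(f_2)}\quad\text{satisfy}\quad\lambda_1>\frac1{\lambda_2} .
\]
Let $\lambda=\min(\lambda_1,\lambda_2)$. We fix, in this order, a large integer $k$, a number $r>0$ small in terms of $k$, the number $\eta=r^3$, and an integer $K\ge1/(\delta\eta)$. Here $\delta$ is given by Lemma \ref{lem:front}, for both $\lambda_1$ and $\lambda_2$ and for the constant $C$ of Step 2. We then let $n\to\infty$ through multiples of $K$, passing to subsequences freely. The symbols $O$ and $o$ refer to this limit and, unlike $C$, may depend on all the other parameters.

\smallskip\noindent\emph{Step 1: random words.}
Take a tree with root at level $k$ and leaves at level $1$, in which every node other than a leaf has $K$ children. Assign levels to sides alternately, with the root on side $1$. Put $n_j=n^{j+3}$. For each node $\nu$, of level $j$ and side $i$, independently draw a word $u_\nu$ of length $n_j$ from the Gibbs state $\mu_i$ of $f_i$ on side $i$.

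Cut $u_\nu$ into $n$ \emph{blocks} of equal length. Call its subwords of length $n$ \emph{markers}, and let $A_\nu$ be the sum of $\mathbf 1_v$ over the set of markers. Thus $\|A_\nu\|\le Cn$. With probability tending to $1$, the following hold at every node.
\begin{itemize}
\item[(a)] Markers at distinct positions are distinct.
\item[(b)] $A_\nu(u_\omega)\le n^2$ for all nodes $\omega\ne\nu$.
\item[(c)] $\sum_B\bigl|f_i(B)-\mu_i(f_i)|B|\bigr|=o(n_j)$, the sum being over blocks.
\item[(d)] Let $y$ be any word on the opposite side with $|y|\le n_j$, and call a block $B$ \emph{heavy} if $\mathbf 1_B(y)\ge1/n$. Then
\[
h_i(f_i)\sum_{B\text{ heavy}}f_i(B)\le h_{3-i}(f_i)\,f_i(y)+n^2 .
\]
\end{itemize}

Indeed, given any past, the probability that a word $v$ comes next is at most $Ce^{-h_i(f_i)f_i(v)}\le Ce^{-|v|/C}$. If two markers agree, the later one is determined by the letters before it. This gives (a).

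For (b), view the Gibbs state $\mu$ used at $\omega$ as a measure on side $i$. The expectation of $\mu(A_\nu)$ is at most $n_j\sum_{|v|=n}\mu_i[v]\mu[v]\le Cn_je^{-n/C}$. By \eqref{eq:avg}, the expectation of $A_\nu(u_\omega)$ is $O(n)$, and Markov's inequality applies. Property (c) follows from stationarity and $L^1$ convergence in the subadditive ergodic theorem.

For (d), fix $y$. At most $Cnn_j$ words of block length have $\mathbf 1_B(y)\ge1/n$. So there are $e^{O(n\log n)}$ ways to specify the heavy blocks and their contents. A specification violating (d) has probability at most $C^ne^{-n^2}e^{-h_{3-i}(f_i)f_i(y)}$. By the Gibbs property on the opposite side, the last factor sums over $y$ to at most $Cn_j$. The total probability therefore tends to $0$.

We fix words satisfying (a)--(d).

\smallskip\noindent\emph{Step 2: matched pairs.}
Starting from the leaves, we define at each node a word $x_\nu$ on the side of $\nu$, and a shadow $y_\nu$ of $x_\nu$ of length at most $n_j$. At a leaf, $x_\nu=u_\nu$. Otherwise cut $u_\nu$ into $K$ equal parts, and insert after the $l$-th part the word $y_\omega$ of the $l$-th child $\omega$. However the shadows are chosen, (b), \eqref{eq:mono} and Lemma \ref{lem:shadow} give by induction
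\begin{equation}\label{eq:orth}
A_\omega(x_\nu),\ A_\omega(y_\nu)=O(n^2)\quad\text{unless $\omega$ is $\nu$ or a descendant of $\nu$.}
\end{equation}

We now choose $y_\nu$. The \emph{coordinate} of a position in $x_\nu$ is the proportion of $u_\nu$ to its left. A subinterval $v$ of $x_\nu$ has an interval of coordinates $\langle v\rangle$. For an interval $I\subset[0,1]$, let $\alpha_{\nu,I}$ be the average of $\mathbf 1_w$ over the markers $w$ of $u_\nu$ starting in $I$. Then $\|\alpha_{\nu,I}\|=o(1)$. By (a), (c) and \eqref{eq:orth}, uniformly in $v$,
\begin{equation}\label{eq:alphax}
\alpha_{\nu,I}(v)=\frac{|\langle v\rangle\cap I|}{|I|}+o(1),\qquad \frac{f_i(v)}{\mu_i(f_i)n_j}=|\langle v\rangle|+o(1).
\end{equation}
For a shadow $y$ of $x_\nu$ with $|y|\le n_j$, put $g_y=\int1_{\langle v\rangle}\,d\rho_y(v)$. This function is non-negative, and its supremum and variation are at most $C$. By Lemma \ref{lem:shadow},
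\begin{equation}\label{eq:alphay}
\alpha_{\nu,I}(y)=\frac1{|I|}\int_Ig_y+o(1),\qquad\frac{f_i(y)}{\mu_i(f_i)n_j}=\int g_y+o(1).
\end{equation}

Let $H\subset[0,1]$ be the set of coordinates of the blocks that are heavy for $y$. Then
\begin{equation}\label{eq:heavy}
\lambda_i|H|\le\int g_y+o(1),\qquad\int_{[0,1]\setminus H}g_y\le C/n .
\end{equation}
The first inequality comes from (c), (d) and \eqref{eq:alphay}. For the second, call the other blocks light, and let $L$ be the language of words containing no light block. Cutting inside every occurrence shows that $N_L\le\sum_{B\text{ light}}\mathbf 1_B$, so $N_L(y)\le1$. On the other hand $N_L(v)$ is at least the number of light blocks inside $v$. So $n|\langle v\rangle\setminus H|\le N_L(v)+2$, and we integrate against $\rho_y$.

Take a shadow $y$ of length $n_j$. For $0\le s<t\le1$, let $y[s,t]$ be its subword between the proportions $s$ and $t$, and let $g_{s,t}=g_{y[s,t]}$. By \eqref{eq:alphay}, $g_{0,t}-g_{0,s}-g_{s,t}$ has integral $o(1)$ on each fixed interval. Having bounded variation, it tends to $0$ in $L^1$, uniformly in $s,t$. As $f_i$ is comparable to length on both sides, $\int g_{s,t}$ is comparable to $t-s$, up to $o(1)$. So along a subsequence $g_{s,t}\to G_t-G_s$ in $L^1$, uniformly, for a family $(G_s)$. By \eqref{eq:heavy}, this family satisfies the hypotheses of Lemma \ref{lem:front} with $\lambda_i$.

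Let $a,b$ and $m_\nu\ge\lambda_i$ be given by that lemma, and set $y_\nu=y[a(0),a(1)]$. \emph{From now on we compose the coordinate on $x_\nu$ with $b^{-1}$.} The first formulas of \eqref{eq:alphax} and \eqref{eq:alphay} are unaffected, and for large $n$
\begin{equation}\label{eq:front}
\bigl\|g_{y_\nu[s,t]}-m_\nu1_{[s,t]}\bigr\|_{L^1[0,1]}\le3\eta\qquad(0\le s<t\le1).
\end{equation}
The inserted words have equally spaced coordinates, at most $\eta$ apart. Put $\alpha_\nu=\alpha_{\nu,[0,1]}$. Then $\lambda/2\le\alpha_\nu(y_\nu)\le C$.

\smallskip\noindent\emph{Step 3: good children and test functions.}
Call a child $\omega$ of $\nu$, inserted at coordinate $\theta$, \emph{good} if $2r\le\theta\le1-2r$ and
\[
\alpha_\omega(y_\nu)\ge\lambda^2/4,\qquad \alpha_\omega(y_\nu[0,\theta-r])+\alpha_\omega(y_\nu[\theta+r,1])\le r .
\]
For $t\in[0,1]$ let $\omega(t)$ be the child inserted nearest to $t$. We claim that $\omega(t)$ is good outside a set of length $Cr$.

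By (b) and \eqref{eq:orth}, the ratio $\alpha_\omega(v)/\alpha_\omega(y_\omega)$ is $1+o(1)$ if the subinterval $v$ contains the inserted word $y_\omega$, and $o(1)$ if $v$ misses it. Otherwise it lies in $[0,1+o(1)]$. Integrating against $\rho_y$, we see that $t\mapsto\alpha_{\omega(t)}(y)/\alpha_{\omega(t)}(y_{\omega(t)})$ is within $C\eta$ of $g_y$ in $L^1[0,1]$.

Taking $y=y_\nu$ and using \eqref{eq:front}, the first inequality fails only on a set of length $C\eta$. Next let $s\in r\mathbb Z\cap[0,1]$. The $t$ such that $\omega(t)$ lies beyond $s$ and $\alpha_{\omega(t)}(y_\nu[0,s])>r/3$ form a set of length at most $C\eta/r$. Summing over $s$ gives $C\eta/r^2=Cr$. Suffixes are treated in the same way. There are such grid points in $[\theta-r,\theta)$ and in $(\theta,\theta+r]$, so the claim follows from \eqref{eq:mono}.

For a good child at $\theta$, let $\tau$ be the piecewise linear function equal to $1$ on $[\theta-r,\theta+r]$ and to $0$ outside $[\theta-2r,\theta+2r]$. Let $Z$ be the subinterval of $x_\nu$ with coordinates $[\theta-2r,\theta+2r]$. The \emph{plateau} of $Z$ is its part with coordinates $[\theta-r,\theta+r]$, and the plateau of $y_\nu$ is $y_\nu[\theta-r,\theta+r]$. Put
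\[
\chi=\pm\bigl(\alpha_{\nu,[\theta-2r,\theta-r]}-\alpha_{\nu,[\theta+r,\theta+2r]}\bigr),
\]
with the sign of $b'$. If $v$ runs in $x_\nu$ from coordinate $s$ to coordinate $t$, then \eqref{eq:alphax} gives the first formula below. The second follows from \eqref{eq:alphay} and \eqref{eq:front}:
\begin{equation}\label{eq:test}
\chi(v)=\tau(t)-\tau(s)+o(1),\qquad\bigl|\chi(y_\nu[0,t])\mp m_\nu\tau(t)\bigr|\le Cr^2 .
\end{equation}

\smallskip\noindent\emph{Step 4: boundedly many pieces.}
Let $\hat A_\nu$ be the sum of $A_\omega$ over $\nu$ and its descendants. Call a word \emph{$\nu$-free} if $\hat A_\nu$ is $O(n^3)$ on it. Subwords of such words, and concatenations of boundedly many of them, are again $\nu$-free. All the $\alpha_{\nu,I}$ are $o(1)$ on them, since $n_j\ge n^4$.

Let $W_1$ and $W_2$ be the words $x$ and $y$ of the root. We claim that there is an integer $R$, depending on $k$ but not on $r,K,n$, with the following property. For each $\nu$, the word $W_i$ on the side of $\nu$ splits into at most $R$ pieces, each $\nu$-free or a subword of $x_\nu$.

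Let $L$ consist of the subwords of $x_\nu$, and of the words on that side all of whose subwords have $\hat A_\nu\le n^3$. In a shortest factorization into elements of $L$, two consecutive factors together contain a subword with $\hat A_\nu>n^3$. So $N_L\le3n^{-3}\hat A_\nu$ by \eqref{eq:mono}. Now let $\omega$ be $\nu$ or an ancestor of $\nu$. Lemma \ref{lem:shadow} gives $N_L(y_\omega)\le C(N_L(x_\omega)+1)$. If $\omega$ has a parent $\omega'$, then $\hat A_\nu=O(n^2)$ on the parts of $x_{\omega'}$ before and after $y_\omega$, by (b) and \eqref{eq:orth}. So $N_L(x_{\omega'})\le N_L(y_\omega)+C$. Starting from $N_L(x_\nu)\le1$, we reach the root in fewer than $k$ steps, and the claim follows.

\smallskip\noindent\emph{Step 5: descending the tree.}
Let $\nu_k$ be the root. For $j=k,\dots,2$ we choose a good child $\nu_{j-1}$ of $\nu_j$, with associated $Z_j$ and $\chi_j$, and we mark some subintervals of $W_1$ and $W_2$. Write $X_j$ for the one of these two words on the side of $\nu_j$, and $Y_j$ for the other. We arrange the following.
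\begin{itemize}
\item[(i)] $Y_j$ consists of between $1$ and $R$ marked copies of $y_{\nu_j}$, with $\nu_j$-free words around them.
\item[(ii)] $X_j$ splits into at most $3R$ pieces. Each is $\nu_j$-free, or is a copy of a subinterval of $x_{\nu_j}$ that contains $Z_j$ or misses it. There are between $1$ and $R$ resulting copies of $Z_j$, and these are marked.
\item[(iii)] For $j<k$, the copies marked at stage $j$ lie in plateaus of copies marked at stage $j+1$.
\end{itemize}

For $j=k$ any good child will do. Suppose stage $j+1$ is complete. In $Y_j=X_{j+1}$, mark the inserted word $y_{\nu_j}$ in each marked copy of $Z_{j+1}$. It lies in the plateau, and (i) follows from (b) and \eqref{eq:orth}.

Next split $X_j=Y_{j+1}$ as in Step 4, and identify each piece that is a subword of $x_{\nu_j}$ with a subinterval $v$. Cut further at the ends of the plateaus of stage $j+1$. This gives at most $3R$ pieces. As $\nu_j$ is a good child, $\alpha_{\nu_j}$ sums to at least $\lambda^2/4-o(1)$ over all pieces, and to at most $Rr+o(1)$ over the pieces outside these plateaus. By \eqref{eq:alphax}, some piece $v_0$ has $|\langle v_0\rangle\cap[0,1]|\ge\lambda^2/(13R)$.

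Delete from $\langle v_0\rangle\cap[0,1]$ the points within $3r$ of an end of any $\langle v\rangle$, the points of those $\langle v\rangle$ whose piece lies outside the plateaus, and the points $t$ with $\omega(t)$ not good. This removes length at most $CRr$. Since $r$ is small in terms of $R$, some point $t$ survives. The choice $\nu_{j-1}=\omega(t)$ gives (ii) and (iii).

\smallskip\noindent\emph{Step 6: the contradiction.}
Define $\tau_j$ on the positions of $W_1$ and $W_2$ by using the function $\tau$ of Step 3 on each copy marked at stage $j$, and $0$ elsewhere. By (iii), $\tau_j=1$ wherever $\tau_{j-1}>0$. Hence $0\le\tau_2\le\dots\le\tau_k\le1$. By (i), (ii) and \eqref{eq:test}, the prefix $w$ of $W_i$ ending at position $p$ satisfies
\[
|\chi_j(w)-c_{i,j}\,\tau_j(p)|\le CRr^2 .
\]
Here $c_{i,j}=1$ if $\nu_j$ is on side $i$, and $c_{i,j}=\pm m_{\nu_j}$ otherwise.

Put $q_j=c_{2,j}/c_{1,j}$. Then $|q_j|\ge\lambda_1$ when $\nu_j$ is on side $1$, and $|q_j|\le1/\lambda_2$ when it is on side $2$. Let $\epsilon_j$ be the sign of $q_j-q_{j-1}$, and set
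\[
\phi=\sum_{j=3}^k\epsilon_j\Bigl(\frac{\chi_j}{c_{1,j}}-\frac{\chi_{j-1}}{c_{1,j-1}}\Bigr).
\]
Then $\|\phi\|=o(1)$. For small $r$ the accumulated error $CkRr^2$ is at most $1$.

On prefixes of $W_1$ we get $|\phi|\le\sum(\tau_j-\tau_{j-1})+1\le2$. So $|\phi|\le5$ on all subwords of $W_1$. Prefixes of $W_2$ are shadows of $W_1$, so $|\phi|\le C$ on them, by Lemma \ref{lem:shadow}. But on a prefix of $W_2$ ending where $\tau_2=1$,
\[
\phi\ge\sum_{j=3}^k|q_j-q_{j-1}|-1\ge(k-2)\Bigl(\lambda_1-\frac1{\lambda_2}\Bigr)-1 .
\]
Since $C$ does not depend on $k$, this is impossible for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Theorem \ref{thm:unique} we may assume that both subshifts are the full $2$-shift. By Proposition \ref{prop:linear}, $\Phi$ is induced by an automorphism $T$. Its adjoint permutes the corners, so Proposition \ref{prop:corner} gives (1). By Proposition \ref{prop:growth} we can rescale $T$ so that it preserves $h$. Then \eqref{eq:pressure} gives (2).
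\end{proof}

\section{Applications}\label{sec:apps}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $G_n$ have as vertices the generators of $F_n$ and their inverses, with an edge $s\to t$ whenever $t\ne s^{-1}$. Its periodic orbits are the non-trivial conjugacy classes. Inversion acts on it as a direction-reversing involution, which we call the mirror.

By the Morse lemma, each metric $d$ in a class of $\mathscr D_{F_n}$ gives a quasimorphism $d(1,\cdot)$ on reduced words. Its homogenization is the stable translation length. As in \cite{CCCR}, this embeds $\mathscr D_{F_n}$ isometrically in $\QM(G_n)$. The Manhattan curve of $d_1,d_2$, which bounds the domain of convergence of $\sum_xe^{-sd_1(1,x)-td_2(1,x)}$, becomes $s=P(d_2,d_1)(-t)$.

The image consists of all classes of mirror-invariant elements of $V^{++}$. Indeed, such an element is the homogenization of a quasimorphism with $\psi(x^{-1})=\psi(x)$. Set $d(x,y)=\psi(x^{-1}y)+C$ for $x\ne y$. As $\psi$ is bounded below and almost additive along tripods, $d$ is a metric for large $C$. It is quasi-isometric to the word metric. Its Gromov product $(x|y)$ is within bounded distance of the value of $\psi$ on the common prefix of $x$ and $y$. As $\psi$ increases along prefixes up to a bounded error, $d$ is hyperbolic.

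It remains to find an equivalence between $G_n$ and $G_{n+1}$ that commutes with the mirrors. The proof of Lemma \ref{lem:hotel} lets us add an edge and its mirror image at the same time, equivariantly, provided that the family $(r_i)$ and its mirror image together form a separated family.

Let $a,b$ be two generators of $F_n$ and $c$ the new generator. Subdivide $a\to b$ into $a\to c\to b$, and subdivide its mirror image accordingly. The result is a subgraph of $G_{n+1}$. Add the loops at $c^{\pm1}$ using \eqref{eq:loop}, with the first return paths $c\to b\to a\to c$ and $c\to b\to b\to a\to c$. The mirror family visits only inverse letters, so the two families cannot overlap.

Every edge $s\to t$ still missing has $t\ne s^{\pm1}$. Add it together with its mirror image using \eqref{eq:edge}, choosing $p$ and $z$ to avoid all loop edges. The loops at $s,t,s^{-1},t^{-1}$ are distinct, so the two families are again jointly separated. After finitely many steps we reach $G_{n+1}$. Induction on the rank finishes the proof.
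\end{proof}

\end{document}
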